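# A Stam inequality for total variation, and sharp bounds for linear and polynomial images of Skorohod differentiable measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C(k)$ be the best bound for the Skorohod derivatives, along unit vectors, of $k$-dimensional marginals of products of densities of variation at most one. Kosov proved $C(k)\le (Ck)^{3k/4}$ and asked for the true dependence on $k$. We prove
$$\sqrt{k+1}\le C(k)\le\sqrt{k+3}.$$
The upper bound follows from an $L^1$ analogue of the Blachman–Stam inequality for arbitrary independent random vectors. We also find, for every degree $d$, the exact constant in Kosov's Nikolskii–Besov estimate for polynomial images: $24\pi$ is replaced by $4^{1-1/d}$.

## 1. Introduction

For a probability measure $\nu$ on $\mathbb R^k$ and $u\in\mathbb R^k$, put
$$\|D_u\nu\|=\sup_\varphi\int\partial_u\varphi\,d\nu,\qquad \|\nabla\nu\|=\sup_\Phi\int\operatorname{div}\Phi\,d\nu .$$
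The suprema are over smooth compactly supported functions and vector fields with $|\varphi|\le1$ and $|\Phi|\le1$. When finite, $\|D_u\nu\|$ is the total variation norm of the Skorohod derivative of $\nu$ along $u$. For $k=1$ we write $\|\nu'\|=\|D_1\nu\|$.

### Linear images

Consider all measures $\nu=(\mu_1\otimes\dots\otimes\mu_n)\circ A^{-1}$. Here $n$ is arbitrary, the $\mu_j$ are probability measures on $\mathbb R$ with $\|\mu_j'\|\le1$, and $A$ is a $k\times n$ matrix with orthonormal rows. Define
$$C(k)=\sup_\nu\sup_{|e|=1}\|D_e\nu\|,\qquad C_\nabla(k)=\sup_\nu\|\nabla\nu\|.$$

**Previous results.** The analogous problem for bounded densities was studied by Rudelson and Vershynin [14], and its sharp constants were recently obtained in [17]. Kosov [10] deduced $C(1)=\sqrt2$ from Ball's cube slicing theorem [2]. He proved $C(k)\le (Ck)^{3k/4}$ and asked for the actual dependence on $k$. (I quote the arXiv version of [10]; I have not been able to consult the journal text.)

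With the slicing theorem of Klartag and Lehec [9], Kosov's argument gives $(Ck)^{k/2}$. One can do better by inserting into it the Eldan–Klartag bound $\|\nabla\sigma\|\le Ck$ for isotropic log-concave $\sigma$ ([7]; see also [8]). This gives $C(k)=O(k^2)$.

We determine $C(k)$ up to an additive error smaller than $1/\sqrt{k+1}$.

**Theorem 1.** For every $k\ge1$,
$$\sqrt{k+1}\le C(k)\le\sqrt{k+3},\qquad k-1+\sqrt2\le C_\nabla(k)\le\sqrt{k(k+4)}<k+2 .$$
Moreover, $C(k)^2-k$ is nondecreasing. Hence, for some $c_*\in[1,3]$,
$$C(k)=\sqrt k+\frac{c_*+o(1)}{2\sqrt k}.$$

I expect that $c_*=1$, that is, $C(k)=\sqrt{k+1}$ for all $k$. This is not proved here.

The upper bound for $C(k)$ is the special case of the next theorem in which each measure is carried by a line.

**Theorem 2.** For all probability measures $\nu_1,\dots,\nu_n$ on $\mathbb R^k$ and all $u_1,\dots,u_n\in\mathbb R^k$,
$$\|D_{u_1+\dots+u_n}(\nu_1*\dots*\nu_n)\|^2\le(k+3)\sum_{j=1}^n\|D_{u_j}\nu_j\|^2 .$$
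No constant smaller than $k+1$ works for all $n$.

For a smooth density, $\|D_u\nu\|$ is the $L^1(\nu)$ norm of the logarithmic derivative along $u$. The same inequality with $L^2$ norms and constant $1$ is the Blachman–Stam inequality [4, 15].

### Polynomial images

Let $\mu$ be a probability measure on $\mathbb R^n$. Let $f$ be a polynomial of degree $d\ge1$ with top homogeneous part $f_d(x)=B_d(x,\dots,x)$, where $B_d$ is symmetric and $d$-linear. Write $\nu=\mu\circ f^{-1}$, and let $\nu_h$ be the translate of $\nu$ by $h$.

**Previous results.** The second main theorem of [10] gives inequalities (a), (b), (c) below with the constants $12\pi$, $24\pi$, $12\pi$, and with
$$K_0=\|B_d\|^{-1/d}\sup_{|e|=1}\|D_e\mu\|$$
in place of $K$. Later work treats van der Corput type hypotheses [11] and vector-valued polynomials [12]. For Lebesgue measure of sublevel sets, the sharp constant is known and is attained by Chebyshev polynomials; see [13]. I know of no earlier determination of the constants in (a) and (b).

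**Theorem 3.** Suppose that $f_d(v)\neq0$ and $K:=|f_d(v)|^{-1/d}\|D_v\mu\|<\infty$. Then:

- **(a)** $\int\varphi'\,d\nu\le 2^{1-1/d}K\,\|\varphi\|_\infty^{1/d}\|\varphi'\|_\infty^{1-1/d}$ for all $\varphi\in C_b^1(\mathbb R)$;
- **(b)** $\|\nu_h-\nu\|_{\rm TV}\le 4^{1-1/d}K\,|h|^{1/d}$ for all $h\in\mathbb R$;
- **(c)** $\nu(\Omega)\le 2^{1-2/d}K\,|\Omega|^{1/d}$ for all Borel sets $\Omega\subset\mathbb R$.

All three constants are optimal for every $d$, already for $n=1$.

By Banach's theorem [3], $\|B_d\|=\max_{|v|=1}|f_d(v)|$. So $v$ can be chosen with $K\le K_0$, and $K=K_0$ when $n=1$.

### Methods and credit

Both proofs start from the decomposition into uniform distributions due to Bobkov, Chistyakov and Götze [5], which is also used in [10].

For Theorem 2 we freeze one summand in a minimal counterexample. This upgrades $L^1$ information to an $L^2$ estimate, with a loss governed by a diagonal entry of an orthogonal projection. We then use orthogonality, as in the Blachman–Stam argument, with a bounded substitute for the logarithmic derivative. Deleting a vector from an extremal frame is a known device for cube sections; see [17]. Our passage to a first absolute moment has a counterpart in the Tang–Tkocz proof of Ball's theorem [16].

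The proof of Theorem 3 develops Pólya's classical idea of pushing the zeros of a polynomial together.

## 2. Decomposition into segments

Call a probability measure *regular* if it has a $C^\infty$ density tending to $0$ at infinity. Convolution with a nondegenerate Gaussian makes a measure regular and does not increase $\|D_v\nu\|$. These convolutions converge weakly to $\nu$ as the covariance tends to zero.

The following is a directional form of [5, Lemma 4.3].

**Lemma 4.** Let $\nu$ be regular on $\mathbb R^k$ and let $v\ne0$. There are random variables $Z\in\mathbb R^k$, $L>0$ and $U$, with $U$ uniform on $[-1,1]$ and independent of $(Z,L)$, such that $Z+LUv$ has law $\nu$ and
$$\mathbb E L^{-1}=\|D_v\nu\|.$$

*Proof.* By scaling, assume $|v|=1$. Let $\rho$ be the density, and let $(X,T)$ be uniform on $\{(x,t):0<t<\rho(x)\}$. Then $X$ has law $\nu$.

The component of $\{\rho>T\}\cap(X+\mathbb Rv)$ containing $X$ is a bounded open segment $Z+(-L,L)v$. The distances from $X$ to its endpoints are lower semicontinuous in $(X,T)$, so $Z$ and $L$ are measurable. Define $U$ by $X=Z+LUv$.

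For $y\perp v$ and $t>0$, let $\mathcal S(y,t)$ be the set of pairs (centre, half-length) of the components of $\{\rho>t\}\cap(y+\mathbb Rv)$. By Fubini's theorem, for measurable $\Psi\ge0$,
$$\mathbb E\Psi(Z,L,U)=\int_{v^\perp}\int_0^\infty\sum_{(z,\ell)\in\mathcal S(y,t)}\ell\int_{-1}^1\Psi(z,\ell,u)\,du\,dt\,dy .$$
Thus $U$ is uniform and independent of $(Z,L)$, and $\mathbb EL^{-1}=\iint 2\,\#\mathcal S(y,t)\,dt\,dy$.

Fix $y$. By Sard's theorem, for almost every $t$ the equation $\rho(y+sv)=t$ has exactly $2\,\#\mathcal S(y,t)$ solutions $s$. The one-dimensional area formula now gives $\mathbb EL^{-1}=\int|\partial_v\rho|=\|D_v\nu\|$. ∎

## 3. Linear images

### Two lemmas

A real random variable is *symmetric unimodal* if it has the law of $RU$, where $R\ge0$ is independent of a uniform variable $U$ on $[-1,1]$. We use two classical facts [6, Chapter 1]. A variable with an even density that is nonincreasing on $(0,\infty)$ is symmetric unimodal (Khinchin). A sum of independent symmetric unimodal variables is symmetric unimodal (Wintner).

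**Lemma 5.** Let $X=Z+LUv$ be as in Lemma 4, with $\mathbb EL^{-1}\le1$, and let $0<\delta\le1$. There is a symmetric unimodal variable $G$, a function of $(L,U)$ with $\mathbb EG^2=1$, that has the following property. If $f\in C_b^1(\mathbb R^k;\mathbb R^m)$ and $I=\mathbb E\,\partial_vf(X)$, then
$$\delta\,\mathbb E|\partial_vf(X)|^2\le|I|^2\quad\Longrightarrow\quad \delta|I|^2\le4\,|\mathbb E[Gf(X)]|^2 .$$

*Proof.* Put $\omega=2/\delta$ and
$$r=\frac{\cosh(\omega LU)}{\cosh(\omega L)},\qquad g=\omega\,\frac{\sinh(\omega LU)}{\cosh(\omega L)} .$$
Both variables are bounded. Given $L$, the variable $g$ is an odd, strictly increasing function of $U$ that is convex on $[0,1]$. Its conditional density is therefore even and nonincreasing on $(0,\infty)$. Averaging over $L$ shows that $g$ is symmetric unimodal. Set $G=g/(\mathbb Eg^2)^{1/2}$.

The function $s\mapsto1-\cosh(\omega s)/\cosh(\omega L)$ vanishes at $s=\pm L$. Integrating by parts conditionally on $(Z,L)$ gives
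$$I=\mathbb E[r\,\partial_vf(X)]+\mathbb E[g f(X)].\tag{1}$$
Since $\cosh^2x+\sinh^2x=\cosh 2x$,
$$\mathbb Er^2+\omega^{-2}\,\mathbb Eg^2=\mathbb E\,\frac{\tanh(\omega L)}{\omega L}\le\frac1\omega .$$
Write $\mathbb Er^2=\delta t^2$ with $t\ge0$. The last inequality shows that $t<1$ and
$$\mathbb Eg^2\le\frac2\delta(1-2t^2)\le\frac4\delta(1-t)^2,\tag{2}$$
where we used $2(1-t)^2-(1-2t^2)=(1-2t)^2$.

By the hypothesis and Cauchy–Schwarz, the first term on the right of (1) has norm at most $t|I|$. Hence $|\mathbb E[gf(X)]|\ge(1-t)|I|$. Together with (2), this proves the lemma. ∎

**Lemma 6.** Let $G_1,\dots,G_n$ be independent symmetric unimodal variables of variance one. Let $F$ be a random vector in $\mathbb R^m$ with $|F|\le1$. Then $\sum_j|\mathbb E[G_jF]|^2\le1$. If $m=1$, the sum is at most $3/4$.

*Proof.* The $G_j$ are orthonormal, so the first claim is Bessel's inequality.

For $m=1$, put $a_j=\mathbb E[G_jF]$ and $Y=\sum a_jG_j$. Then $Y$ is symmetric unimodal, so it has the law of $RU$ with $\mathbb ER^2=3\,\mathbb EY^2=3|a|^2$. Therefore
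$$|a|^2=\mathbb E[YF]\le\mathbb E|Y|=\tfrac12\mathbb ER\le\tfrac{\sqrt3}{2}|a|.\qquad∎$$

### The main estimate

**Proposition 7.** Let $X_1,\dots,X_n$ be independent random vectors in $\mathbb R^k$ with laws $\nu_j$, and suppose that $\|D_{v_j}\nu_j\|\le1$ for all $j$. Let $S=\sum X_j$, and let $\Phi\in C_c^\infty(\mathbb R^k;\mathbb R^m)$ satisfy $|\Phi|\le1$. Then
$$\sum_{j=1}^n|\mathbb E\,\partial_{v_j}\Phi(S)|^2\le k+c,$$
where $c=3$ if $m=1$ and $c=4$ otherwise.

*Proof.* Put $I_j=\mathbb E\,\partial_{v_j}\Phi(S)$. Condition on $S-X_j$ and apply the definition of $\|D_{v_j}\nu_j\|$ to translates of $\langle z,\Phi\rangle$, with $|z|=1$. This gives
$$|I_j|\le1 .\tag{3}$$
In particular, the proposition holds for $n=1$.

We argue by induction on $n$, with $k$ and $m$ fixed. By Gaussian smoothing we may assume that all $\nu_j$ are regular. Suppose, for a contradiction, that
$$\sum_{i=1}^n|I_i|^2>k+c .\tag{4}$$

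*Step 1: linear algebra.* The subspace
$$E=\{(\langle w,v_i\rangle)_{i\le n}:w\in\mathbb R^k\}\subset\mathbb R^n$$
has dimension at most $k$. Let $P_E$ be the orthogonal projection onto $E$, and put $\tau_j=|P_Ee_j|^2$. Then $0\le\tau_j\le1$ and $\sum\tau_j\le k$.

For $x\in E$ we have $x_j^2=\langle x,P_Ee_j\rangle^2\le\tau_j|x|^2$. Equivalently,
$$(1-\tau_j)x_j^2\le\tau_j\sum_{i\ne j}x_i^2 .\tag{5}$$

*Step 2: freezing one summand.* Fix $j$ and let $f_j(x)=\mathbb E\,\Phi(x+S-X_j)$. This function is smooth with bounded derivatives, and $\mathbb E\,\partial_{v_i}f_j(X_j)=I_i$ for every $i$.

Apply the induction hypothesis to $(X_i)_{i\ne j}$ and $\Phi(x+\cdot)$. It gives
$$\sum_{i\ne j}|\partial_{v_i}f_j(x)|^2\le k+c\qquad\text{for all }x\in\mathbb R^k .$$
Put $\Delta_i=\partial_{v_i}f_j(X_j)-I_i$ for $1\le i\le n$. These vectors have mean zero. Averaging the last inequality and using (4), we get
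$$\sum_{i\ne j}\mathbb E|\Delta_i|^2\le k+c-\sum_{i\ne j}|I_i|^2\le|I_j|^2 .$$

Now $\Delta_i=Mv_i$ for the random $m\times k$ matrix $M=Df_j(X_j)-\mathbb E\,D\Phi(S)$. So each of the $m$ coordinate sequences of $(\Delta_i)_{i\le n}$ lies in $E$. Applying (5) to each of them and summing gives $(1-\tau_j)\mathbb E|\Delta_j|^2\le\tau_j|I_j|^2$. Adding $(1-\tau_j)|I_j|^2$ to both sides, we obtain
$$(1-\tau_j)\,\mathbb E|\partial_{v_j}f_j(X_j)|^2\le|I_j|^2 .\tag{6}$$

*Step 3: orthogonality.* Let $\mathcal J=\{j:v_j\ne0,\ \tau_j<1\}$. For $j\notin\mathcal J$ we have $(1-\tau_j)|I_j|^2=0$.

For $j\in\mathcal J$, realise $X_j=Z_j+L_jU_jv_j$ as in Lemma 4, with the triples independent of each other and of the remaining summands. By (6), Lemma 5 applies with $\delta=1-\tau_j$. It gives independent variables $G_j$ such that
$$(1-\tau_j)|I_j|^2\le4|\mathbb E[G_jf_j(X_j)]|^2=4|\mathbb E[G_j\Phi(S)]|^2 .$$
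The equality holds because $(G_j,X_j)$ is independent of $S-X_j$.

Lemma 6 now yields $\sum_j(1-\tau_j)|I_j|^2\le c$. By (3), also $\sum_j\tau_j|I_j|^2\le k$. The sum of these two inequalities contradicts (4). ∎

### Proofs of Theorems 1 and 2

*The inequality of Theorem 2.* We may assume that its right side is finite. Take any numbers $b_j>\|D_{u_j}\nu_j\|$ and put $v_j=u_j/b_j$. For a scalar test function with $|\varphi|\le1$, Proposition 7 gives
$$\mathbb E\,\partial_{u_1+\dots+u_n}\varphi(S)=\sum_jb_j\,\mathbb E\,\partial_{v_j}\varphi(S)\le\sqrt{k+3}\,\Big(\sum_jb_j^2\Big)^{1/2}.$$
Take the supremum over $\varphi$ and let $b_j\downarrow\|D_{u_j}\nu_j\|$.

*Upper bounds in Theorem 1.* Let $v_j$ be the columns of $A$, so that $\sum v_jv_j^T=\mathrm{Id}$. Let $\nu_j$ be the image of $\mu_j$ under $t\mapsto tv_j$. Then $\nu=\nu_1*\dots*\nu_n$ and $\|D_{v_j}\nu_j\|\le\|\mu_j'\|\le1$.

For a unit vector $e$, put $u_j=\langle e,v_j\rangle v_j$. Then $\sum u_j=e$ and $\sum\langle e,v_j\rangle^2=1$. Theorem 2 gives $\|D_e\nu\|\le\sqrt{k+3}$.

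For a test vector field $\Phi$, put $M=\int D\Phi\,d\nu$. Proposition 7 gives $\|M\|_{\rm HS}^2=\sum_j|Mv_j|^2\le k+4$. Hence
$$\int\operatorname{div}\Phi\,d\nu=\operatorname{tr}M\le\sqrt k\,\|M\|_{\rm HS}\le\sqrt{k(k+4)} .$$

*Lower bounds and monotonicity.* The uniform law $\mu_0$ on $[-1,1]$ has $\|\mu_0'\|=1$. The image of $\mu_0\otimes\mu_0$ under $(x_1+x_2)/\sqrt2$ has a triangular density of height $1/\sqrt2$. So $C(1)=C_\nabla(1)\ge\sqrt2$.

If $\nu$ is one of the measures in the definition of $C(k)$, then $\mu_0\otimes\nu$ is one of those in the definition of $C(k+1)$. Its derivative in the first coordinate is carried by $\{\pm1\}\times\mathbb R^k$. Its derivatives in the other coordinates are carried by the complement of that set. Consequently
$$\|D_{(a,be)}(\mu_0\otimes\nu)\|=|a|+|b|\,\|D_e\nu\|,\qquad\|\nabla(\mu_0\otimes\nu)\|=1+\|\nabla\nu\| .$$
Maximising over $a^2+b^2=1$ gives $C(k+1)^2\ge C(k)^2+1$. The second identity gives $C_\nabla(k+1)\ge C_\nabla(k)+1$. This completes the proof of Theorem 1.

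As shown above, any constant that works in Theorem 2 is an upper bound for $C(k)^2$. It is therefore at least $k+1$. ∎

## 4. Polynomial images

Theorem 3 reduces to the following one-dimensional statement. Fix $h>0$. Let $q$ be a real polynomial, and let $\psi:\mathbb R\to[-1,1]$ be measurable with bounded support. Call the pair $(q,\psi)$ *admissible* if
$$\int_J\psi\,|q|\le h$$
for every interval $J$ whose interior contains no zero of $q$.

**Proposition 8.** If $(q,\psi)$ is admissible, and $q$ has degree $d-1$ and leading coefficient $\pm d$, then
$$\int\psi\le4(h/4)^{1/d}.$$

We shall repeatedly use the layer-cake identity
$$\int_J\psi|q|\,w=\int_0^\infty\Big(\int_{J\cap\{w>t\}}\psi|q|\Big)dt\qquad(w\ge0\text{ bounded}).\tag{7}$$
In particular, if the pair is admissible, $J$ is as above and $w$ is monotone on $J$, then the left side is at most $h\sup_Jw$.

The main point is to control $\int\psi$ between two consecutive zeros. This needs an elementary estimate.

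**Lemma 9.** Let $(\lambda_i)$ and $(\tilde\lambda_j)$ be finite families of positive numbers, each with sum $1$. On $[0,y_*]$, where $y_*=1/\max\lambda_i$, put
$$\phi(y)=\prod_i(1-\lambda_iy)\prod_j(1+\tilde\lambda_jy),\qquad b(y)=\sum_j\frac{\tilde\lambda_j}{1+\tilde\lambda_jy}.$$
For $0\le y_1<y_*$, put
$$\bar b=\frac{\int_{y_1}^{y_*}b\,\phi}{\int_{y_1}^{y_*}\phi},\qquad\kappa=\frac{\bar b}{\phi(y_1)} .$$
Then $\kappa\ge2/5$. If $\sum\tilde\lambda_j^2\le\sum\lambda_i^2$, then $\kappa\ge3/5$.

*Proof.* Put $\sigma=\sum\lambda_i^2$, so that $\sigma\le\max\lambda_i\le1$. We have $b(0)=1$ and $0\le-b'\le b^2$. On $[0,y_*)$,
$$-\frac{\phi'}{\phi}=\sum_i\frac{\lambda_i}{1-\lambda_iy}-b\ \ge\ \sigma y+1-b\ \ge\ 0.\tag{8}$$

*The first claim.* The function $z=1/b-1$ satisfies $z(0)=0$ and $0\le z'\le1$. By (8),
$$-\frac{\phi'}{\phi}\ge 1-b=\frac z{1+z}\ge\frac{zz'}{1+z}.$$
Integrating, and writing $z_1=z(y_1)$, we get $\phi(y_1)\le(1+z_1)e^{-z_1}$.

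On $[y_1,y_*]$ the function $\chi=1-(1+z_1)b$ is nonnegative, and
$$(\phi\chi)'\le\phi\,\big[(1+z_1)b^2-(1-b)\chi\big]=\phi\,\big[(2+z_1)b-1\big].$$
Since $\phi\chi$ vanishes at both endpoints, $\bar b\ge1/(2+z_1)$. Thus
$$\kappa\ge\frac{e^{z_1}}{(1+z_1)(2+z_1)}\ge\frac{1+z_1+z_1^2/2}{2+3z_1+z_1^2}\ge\frac25 .$$
The last inequality is equivalent to $z_1^2-2z_1+2\ge0$.

*The second claim.* Put $t=\sigma y_1$. By (8), $\phi$ is decreasing and $\phi(y_1)\le e^{-\sigma y_1^2/2}\le e^{-t^2/2}$. Jensen's inequality gives
$$b(y)\ge\frac1{1+y\sum\tilde\lambda_j^2}\ge\frac1{1+\sigma y}.$$
Since $\phi$ is decreasing and $\sigma y_*\le1$, the $\phi$-weighted mean of $\sigma y$ over $[y_1,y_*]$ is at most $(t+1)/2$. A second application of Jensen's inequality gives $\bar b\ge2/(3+t)$. Therefore
$$\kappa\ge\frac{2+t^2}{3+t}\ge\frac35,$$
because $5t^2-3t+1\ge0$. ∎

**Lemma 10.** Let $P,Q$ be polynomials that are positive on $(0,\infty)$, have only real zeros, and vanish at $0$. Put $q_\ell(x)=P(x)Q(\ell-x)$, and define $\ell_0>0$ by $\int_0^{\ell_0}q_{\ell_0}=h$. Suppose that $\ell>\ell_0$, that $|\psi|\le1$, and that $\int_J\psi q_\ell\le h$ for all intervals $J\subset[0,\ell]$. Then
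$$\int_0^\ell\psi\le\ell_0 .$$

*Proof.* The integral $\int_0^\ell q_\ell$ increases strictly from $0$ to $\infty$, so $\ell_0$ is well defined.

On $(0,\ell)$ we have $(\log q_\ell)''<0$. So $q_\ell$ has a unique maximum point $x_0$ there, which depends smoothly on $\ell$. Put
$$H=q_\ell(x_0),\qquad\beta=\frac{P'(x_0)}{P(x_0)}=\frac{Q'(\ell-x_0)}{Q(\ell-x_0)}>0.$$
With a dot denoting $d/d\ell$, we have $\dot H=\beta H$.

Let $a$ be the largest number in $(0,x_0]$ such that $\alpha:=\int_0^aq_\ell\le h$, and put $s=q_\ell(a)$. Then
$$\alpha=h\quad\text{or}\quad s=H .\tag{9}$$
Define $\tilde a,\tilde\alpha,\tilde s$ in the same way with $P$ and $Q$ exchanged, that is, measuring from the right endpoint. Set
$$W(\ell)=a+\tilde a-\frac{\alpha+\tilde\alpha-h}{H}.$$
We show that $\int_0^\ell\psi\le W(\ell)\le\ell_0$.

*The first inequality.* Let $w$ equal $1/s$ on $[0,a]$, $1/q_\ell$ on $[a,\ell-\tilde a]$, and $1/\tilde s$ on $[\ell-\tilde a,\ell]$. Since $1-wq_\ell\ge0$,
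$$\int_0^\ell\psi\,(1-wq_\ell)\le a-\frac\alpha s+\tilde a-\frac{\tilde\alpha}{\tilde s}.$$
The function $w$ decreases from $1/s$ to $1/H$ and then increases to $1/\tilde s$. So (7) gives
$$\int_0^\ell\psi\,q_\ell\,w\le h\Big(\frac1s+\frac1{\tilde s}-\frac1H\Big).$$
By (9), $(h-\alpha)/s=(h-\alpha)/H$, and likewise on the right. Hence the two bounds add up to $W(\ell)$.

*The second inequality.* For $\ell>\ell_0$, the number $a$ is the minimum of two smooth functions of $\ell$: the point $x_0$, and the solution $x\in(0,\ell)$ of $\int_0^xq_\ell=h$. The same holds on the right. Thus $a,\alpha,\tilde a,\tilde\alpha$ and $W$ are locally Lipschitz.

For $\ell$ near $\ell_0$ we have $a+\tilde a=\ell$, so $W(\ell)\to\ell_0$ as $\ell\downarrow\ell_0$. It remains to prove that $\dot W\le0$ almost everywhere.

Define
$$\kappa=\frac{H}{\beta s\alpha}\int_0^aP(x)Q'(\ell-x)\,dx,$$
and define $\tilde\kappa$ symmetrically. Differentiating the definition of $\alpha$ gives $\dot\alpha=s\dot a+\kappa\beta s\alpha/H$.

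At a point of differentiability where $\alpha$ takes its maximal value $h$, we have $\dot\alpha=0$. By (9), therefore, $\dot\alpha/s=\dot\alpha/H$ almost everywhere. So $\dot a=(\dot\alpha-\kappa\beta\alpha)/H$, and likewise on the right. It follows that
$$\dot W=\frac\beta H\big[(1-\kappa)\alpha+(1-\tilde\kappa)\tilde\alpha-h\big].\tag{10}$$

Let $r_i$ and $\tilde r_j$ be the zeros of $P$ and $Q$, with multiplicity, and put
$$y=\beta(x_0-x),\qquad\lambda_i=\frac1{\beta(x_0-r_i)},\qquad\tilde\lambda_j=\frac1{\beta(\ell-x_0-\tilde r_j)} .$$
Both families sum to $1$. In the notation of Lemma 9,
$$q_\ell(x)=H\phi(y),\qquad \frac{Q'(\ell-x)}{Q(\ell-x)}=\beta\,b(y),\qquad y_*=\beta x_0 .$$
So $\kappa$ is the quantity of that lemma with $y_1=\beta(x_0-a)$. The same holds for $\tilde\kappa$ with the two families exchanged.

Hence both $\kappa$ and $\tilde\kappa$ are at least $2/5$, and one of them is at least $3/5$. Since $0\le\alpha,\tilde\alpha\le h$, the bracket in (10) is at most $\frac35h+\frac25h-h=0$. ∎

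*Proof of Proposition 8.* The case $d=1$ is immediate, so let $d\ge2$. We modify the pair, keeping the degree and leading coefficient of $q$, preserving admissibility, and never decreasing $\int\psi$.

*Step 1: making all zeros real.* Replace a factor $(x-r)^2+t^2$ of $q$, with $t\ne0$, by $(x-r)^2$. This multiplies $|q|$ by a function with values in $[0,1]$ that is monotone on each side of the new zero $r$. By (7), the pair stays admissible. Repeat until all zeros are real.

*Step 2: shortening the gaps.* Suppose that the integral of $|q|$ between two consecutive zeros exceeds $h$. After a translation, these zeros are $0$ and $\ell$. On $[0,\ell]$ write $|q(x)|=P(x)Q(\ell-x)$, where $P$ accounts for the zeros $\le0$ and $Q$ for the zeros $\ge\ell$. In the notation of Lemma 10, $\eta:=\ell-\ell_0>0$ and $\int_0^\ell\psi\le\ell_0$.

Move all zeros $\ge\ell$ to the left by $\eta$, and move $\psi|_{(\ell,\infty)}$ with them. Keep $\psi$ unchanged on $(-\infty,0)$, and set $\psi=1$ on $[0,\ell_0]$. Then $\int\psi$ does not decrease.

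Let $\hat q$ be the new polynomial. It satisfies $\int_0^{\ell_0}|\hat q|=h$. With products taken over the zeros $r$ of $q$,
$$|\hat q(x)|=|q(x)|\prod_{r\ge\ell}\Big(1-\frac\eta{r-x}\Big)\quad(x<0),$$
$$|\hat q(x-\eta)|=|q(x)|\prod_{r\le0}\Big(1-\frac\eta{x-r}\Big)\quad(x>\ell).$$
Both products are monotone in $x$ with values in $[0,1]$. So the new pair is admissible by (7), and the integrals of $|q|$ over the other gaps do not increase. After finitely many steps, the integral of $|q|$ over every gap is at most $h$.

*Step 3: the two rays.* Let $r_-\le r_+$ be the extreme zeros. Choose $x_-<r_-$ and $x_+>r_+$ with
$$\int_{x_-}^{r_-}|q|=\int_{r_+}^{x_+}|q|=h .$$
On $[r_+,\infty)$, put $s=|q(x_+)|$ and $w=1/\max(s,|q|)$. The function $w$ is nonincreasing, so (7) gives
$$\int_{r_+}^\infty\psi=\int_{r_+}^{x_+}\psi\Big(1-\frac{|q|}s\Big)+\int_{r_+}^\infty\psi|q|w\le\Big(x_+-r_+-\frac hs\Big)+\frac hs=x_+-r_+ .$$
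The left ray is treated in the same way. Hence $\int\psi\le x_+-x_-$. There are at most $d-2$ gaps, so $\int_{x_-}^{x_+}|q|\le dh$.

The Korkin–Zolotarev theorem (see [1]) states that a monic polynomial of degree $d-1$ has $L^1$ norm at least $4(|J|/4)^d$ on any interval $J$. Applied to $\pm q/d$, it gives $x_+-x_-\le4(h/4)^{1/d}$. ∎

*Proof of Theorem 3.* Rescaling $v$ does not change $K$. So assume $|f_d(v)|=1$ and $K=\|D_v\mu\|$.

(a) We may assume $\|\varphi'\|_\infty=1$. Since $\varphi'\circ f$ is bounded and continuous, we may also assume that $\mu$ is regular. Represent $\mu$ as the law of $Z+LUv$ by Lemma 4.

Given $(Z,L)$, the polynomial $p(x)=f(Z+xv)$ has degree $d$ and leading coefficient $\pm1$. Put $\psi=\varphi'(p)\mathbf 1_{[-L,L]}$. On an interval where $p'$ has constant sign, $\int\psi|p'|$ is a difference of two values of $\varphi$. So $(p',\psi)$ is admissible with $h=2\|\varphi\|_\infty$. By Proposition 8,
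$$\int\varphi'\,d\nu=\mathbb E\Big[\frac1{2L}\int\psi\Big]\le\frac K2\cdot4\Big(\frac{\|\varphi\|_\infty}{2}\Big)^{1/d}=2^{1-1/d}K\|\varphi\|_\infty^{1/d}.$$

(b) Let $\zeta\in C_c(\mathbb R)$ with $|\zeta|\le1$, and put $\varphi(t)=\frac12\int_t^{t+h}\zeta$. Then $\|\varphi\|_\infty\le|h|/2$, $\|\varphi'\|_\infty\le1$ and $\int\zeta\,d(\nu_h-\nu)=2\int\varphi'\,d\nu$. Apply (a) and take the supremum over $\zeta$.

(c) By outer regularity we may assume that $\Omega$ is open. Let $\zeta\in C_c(\mathbb R)$ with $0\le\zeta\le\mathbf 1_\Omega$, and put $\varphi(t)=\int_{-\infty}^t\zeta-\frac12\int\zeta$. Then $\|\varphi\|_\infty\le|\Omega|/2$. Apply (a) and take the supremum over $\zeta$.

*Optimality.* Let $\mu$ be uniform on $[-1,1]$, and let $f=T_d$ be the Chebyshev polynomial, whose leading coefficient is $2^{d-1}$. Then $K=2^{-1+1/d}$. The measure $\nu$ has no atoms and is carried by $[-1,1]$.

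For $h=2$, both sides of (b) equal $2$. For $\Omega=[-1,1]$, both sides of (c) equal $1$. A smaller constant in (a) would give a smaller constant in (b), so (a) is optimal too. ∎
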